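\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{remarks}[proposition]{Remarks}

\newcommand{\can}{{\rm can}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\Coker}{{\rm Coker}\,}
\newcommand{\Sp}{\underline{\rm Sp}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\ul}{\underline}
\allowdisplaybreaks[4]

\begin{document}
\title{Recognizing Hopf categories}
\author{Claude}
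\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the fundamental theorem for Hopf modules over Hopf categories.
Over any braided monoidal category, the existence of an antipode depends only on the
endomorphism bialgebras and the counits, and we determine exactly which families of
canonical morphisms detect it. Over a field, it suffices that every nonzero Hopf module
has a nonzero coinvariant, or that every Hopf module is free as a module. It does not suffice
that the category of Hopf modules is semisimple: we construct a counterexample in
characteristic zero.
\end{abstract}
\maketitle

\section*{Introduction}
A semi-Hopf category is a category $A$ enriched in the coalgebras of a braided monoidal
category $\Vv$, and a Hopf category is a semi-Hopf category with an antipode. These structures
were introduced by Batista, Caenepeel and Vercruysse \cite{BCV}, who extended to them the
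fundamental theorem of Larson and Sweedler \cite{LS}. Assuming that $\Vv$ has equalizers,
\cite[Theorem 9.2]{BCV} states that $A$ is a Hopf category if and only if the free Hopf module
functor $F$ is an equivalence, if and only if the coinvariants functor $G$ is fully faithful, if and only if
all the canonical morphisms
$$\can^z_{x,y}:\ A_{z,x}\ot A_{x,y}\to A_{z,y}\ot A_{x,y}$$
are invertible. The most economical condition given there asks, for all objects $x$ and $y$, that
$\can^y_{x,y}$ is invertible and that $\can^x_{x,y}$ has a left inverse. This two-part
condition reappears in the Galois theory of Caenepeel and Fieremans \cite[Theorem 3.5]{CF}.
Other forms of the fundamental theorem were obtained by B\"ohm and Lack \cite{BL} and by Buckley,
Fieremans, Vasilakopoulou and Vercruysse \cite{BFVV}. Our aim is to find out how far the
conditions in this theorem can be weakened.

We start from the observation that the antipode can be built from its diagonal components.
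In Section~\ref{se:2} we show, for arbitrary $\Vv$, that $A$ is a Hopf category if and only if
every $A_{x,x}$ is a Hopf algebra and the counit of every $A_{x,y}$ factors through the counit of
$A_{y,x}$. Over a field, the second condition merely says that $A_{x,y}$ and $A_{y,x}$ vanish together.

This leads to a stronger fundamental theorem, Theorem~\ref{th:main}, in which the
condition on $\can^x_{x,y}$ has disappeared and no limits in $\Vv$ are needed. In Section~\ref{se:4}
we prove that the result is optimal: a family of canonical morphisms detects the antipode if and
only if it contains all the $\can^y_{x,y}$. For connected semi-Hopf categories, one canonical morphism per object is
enough, and again we list all the families that work.

The conditions on Hopf modules can be weakened as well. Over a field, $A$ is a Hopf category as soon as
$G$ kills no nonzero object, and also as soon as all Hopf modules are free as modules, see Section~\ref{se:5}.

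One would like to go further, and read off the antipode from the category of Hopf modules
alone, without reference to $F$ or $G$. Over a field, the fundamental theorem makes this category
semisimple. Is the converse true? The closest earlier work is Radford's study \cite{R} of bialgebras that are
simple as Hopf modules, and Saracco's theorem \cite{S} that $F$ is a Frobenius functor for certain one-sided Hopf algebras.
The converse holds if the algebras $A_{x,x}$ are stably finite, but we show in Section~\ref{se:6} that it is false in general.
Over every field of characteristic zero, we construct a bialgebra without antipode
whose Hopf modules are equivalent to linear species. It follows that, over such a field, an arbitrary equivalence of
categories can take the place of $F$ in the fundamental theorem precisely when the set of objects is finite.
We do not know whether a counterexample exists in positive characteristic.

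\section{Preliminary results on convolution}\label{se:1}
Throughout, $(\Vv,\ot,k,c)$ is a strict braided monoidal category. We use the notation of \cite{BCV}.
In particular, an object and its identity morphism have the same name, and $\Mm_k$ is the category of modules
over a commutative ring $k$. Indices of structure morphisms are often omitted.

A semi-Hopf $\Vv$-category $A$ has a class of objects $X$, coalgebras $A_{x,y}$ in $\Vv$, and
associative and unital coalgebra morphisms $m_{x,y,z}:\ A_{x,y}\ot A_{y,z}\to A_{x,z}$ and
$\eta_x:\ k\to A_{x,x}$. Thus every $A_{x,x}$ is a bialgebra. A right $A$-module $U$ is a family
$(U_{x,y})_{x,y\in X}$ with an associative and unital action $\psi:\ U_{x,y}\ot A_{y,z}\to U_{x,z}$.

Let $C$ be a coalgebra and $(W,\rho)$ a right $C$-comodule. For $f:\ W\to U_{z,x}$ and
$g:\ C\to A_{x,y}$, put
$$f*g=\psi\circ(f\ot g)\circ\rho:\ W\to U_{z,y}.$$
For $W=C$ and $U=A$, this is the composition law of an ordinary category $A^C$, with objects $X$, morphism sets
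$\Vv(C,A_{x,y})$ and identities $1_x=\eta_x\circ\varepsilon$. For general $W$ and $U$, we have
$(f*g)*h=f*(g*h)$ and $f*1_x=f$. Precomposition with a coalgebra morphism $C'\to C$ is a functor
$A^C\to A^{C'}$.

Let $\iota_{x,y}$ be the identity of $A_{x,y}$, viewed as a morphism of $A^{A_{x,y}}$. Then $A$ is a
Hopf $\Vv$-category if and only if every $\iota_{x,y}$ is invertible, and the inverses
$S_{x,y}:\ A_{x,y}\to A_{y,x}$ form the antipode. If $\iota_{x,y}$ is invertible, then every coalgebra morphism
$p:\ C\to A_{x,y}$ is invertible in $A^C$, with inverse $S_{x,y}\circ p$. The canonical morphisms are
$$\can^z_{x,y}=(m_{z,x,y}\ot A_{x,y})\circ(A_{z,x}\ot\Delta_{x,y}).$$

\begin{lemma}\label{le:can}
\begin{enumerate}
\item If $\iota_{x,y}$ is invertible, then $\can^z_{x,y}$ is an isomorphism for all $z$.
\item If $\can^z_{x,y}$ is an isomorphism and $p:\ C\to A_{x,y}$ is a coalgebra morphism, then
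$-*p:\ \Vv(C,A_{z,x})\to\Vv(C,A_{z,y})$ is bijective.
\item If $\can^x_{x,x}$ is an isomorphism, then $A_{x,x}$ is a Hopf algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
1) For $g:\ A_{x,y}\to A_{u,v}$, let
$R_g=(m\ot A_{x,y})\circ(A_{z,u}\ot g\ot A_{x,y})\circ(A_{z,u}\ot\Delta)$.
Then $R_{g*h}=R_h\circ R_g$, $R_{1_u}$ is an identity, and $R_{\iota_{x,y}}=\can^z_{x,y}$.

2) View $C$ as a right $A_{x,y}$-comodule through $p$. For every object $V$, the assignment $f\mapsto(f\ot p)\circ\Delta$ identifies
$\Vv(C,V)$ with the set of colinear morphisms $C\to V\ot A_{x,y}$. The morphism $\can^z_{x,y}$ is colinear, and
composition with it corresponds to $f\mapsto f*p$.

3) Apply 2) to $p=\iota_{x,x}$. An element of a monoid is invertible if right multiplication by it is bijective.
\end{proof}

For coalgebras $C$ and $D$, the projections $\pi_1=C\ot\varepsilon$ and $\pi_2=\varepsilon\ot D$ are
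coalgebra morphisms on $C\ot D$. Let $f$ be defined on $C$, $g$ on $D$, and $r$ and $l$ on $C\ot D$, with values in
composable components of $A$. By naturality of the braiding, we have the following formulas in $A^{C\ot D}$:
\begin{eqnarray}
(f\circ\pi_1)*r&=&m\circ(f\ot r)\circ(\Delta_C\ot D);\label{eq:left}\\
l*(g\circ\pi_2)&=&m\circ(l\ot g)\circ(C\ot\Delta_D);\label{eq:right}\\
(f\circ\pi_1)*(g\circ\pi_2)&=&m\circ(f\ot g).\label{eq:both}
\end{eqnarray}

\begin{lemma}\label{le:descent}
Let $C$ and $D$ be coalgebras, and let $t:\ C\to D$ be a morphism in $\Vv$ with
$\varepsilon_D\circ t=\varepsilon_C$. Take $f:\ C\to A_{x,y}$.
\begin{enumerate}
\item If $f\circ\pi_1$ has a right inverse in $A^{C\ot D}$, then $f$ has a right inverse in $A^C$.
\item If $f\circ\pi_2$ has a left inverse in $A^{D\ot C}$, then $f$ has a left inverse in $A^C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $(f\circ\pi_1)*r=1_x$. By coassociativity and \eqref{eq:left},
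\begin{eqnarray*}
f*\bigl(r\circ(C\ot t)\circ\Delta\bigr)&=&m\circ(f\ot r)\circ(\Delta\ot D)\circ(C\ot t)\circ\Delta\\
&=&\eta_x\circ(\varepsilon_C\ot(\varepsilon_D\circ t))\circ\Delta=\eta_x\circ\varepsilon_C.
\end{eqnarray*}
If $l*(f\circ\pi_2)=1_y$, then \eqref{eq:right} gives
\begin{eqnarray*}
\bigl(l\circ(t\ot C)\circ\Delta\bigr)*f&=&m\circ(l\ot f)\circ(D\ot\Delta)\circ(t\ot C)\circ\Delta\\
&=&\eta_y\circ((\varepsilon_D\circ t)\ot\varepsilon_C)\circ\Delta=\eta_y\circ\varepsilon_C.
\end{eqnarray*}
\end{proof}

\section{Hopf categories and their diagonal}\label{se:2}
We say that $\varepsilon_{x,y}$ factors through $\varepsilon_{y,x}$ if
$\varepsilon_{x,y}=\varepsilon_{y,x}\circ t$ for some $t:\ A_{x,y}\to A_{y,x}$ in $\Vv$. No compatibility of $t$ with
multiplication or comultiplication is required.

\begin{theorem}\label{th:diag}
A semi-Hopf $\Vv$-category $A$ is a Hopf $\Vv$-category if and only if $A_{x,x}$ is a Hopf algebra and
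$\varepsilon_{x,y}$ factors through $\varepsilon_{y,x}$, for all $x,y\in X$.
\end{theorem}

\begin{proof}
If $S$ is an antipode, then $S_{x,x}$ is an antipode of $A_{x,x}$. Composing $\iota_{x,y}*S_{x,y}=1_x$ with
$\varepsilon_{x,x}$, we find that $\varepsilon_{y,x}\circ S_{x,y}=\varepsilon_{x,y}$.

For the converse, fix $x$ and $y$, and put $C=A_{x,y}$ and $D=A_{y,x}$. The multiplication
$m_{x,y,x}:\ C\ot D\to A_{x,x}$ is a coalgebra morphism with values in a Hopf algebra, so it is invertible in $A^{C\ot D}$.
By \eqref{eq:both}, it equals $(\iota_{x,y}\circ\pi_1)*(\iota_{y,x}\circ\pi_2)$.
Hence $\iota_{x,y}\circ\pi_1$ has a right inverse. In the same way,
$m_{y,x,y}=(\iota_{y,x}\circ\pi_1)*(\iota_{x,y}\circ\pi_2)$ is invertible in $A^{D\ot C}$, so
$\iota_{x,y}\circ\pi_2$ has a left inverse. By Lemma~\ref{le:descent}, $\iota_{x,y}$ has both a right and a left
inverse, and is therefore invertible.
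\end{proof}

In the linear case the morphisms $t$ are not needed, even without flatness or projectivity assumptions.

\begin{theorem}\label{th:ring}
Let $k$ be a commutative ring. A $k$-linear semi-Hopf category $A$ is a Hopf category if and only if $A_{x,x}$ is
a Hopf algebra and the ideals $\varepsilon(A_{x,y})$ and $\varepsilon(A_{y,x})$ of $k$ are equal, for all $x,y\in X$.
If $k$ is a field, the last condition means that $A_{x,y}=0$ if and only if $A_{y,x}=0$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{th:diag}. For sufficiency, write $\iota=\iota_{x,y}$ and
$I=\varepsilon(A_{x,y})=\varepsilon(A_{y,x})$. For $d\in A_{y,x}$, define $r_d,\ l_d:\ A_{x,y}\to A_{y,x}$ by
$$r_d(a)=d_{(1)}S_{x,x}(ad_{(2)})~~;~~l_d(a)=S_{y,y}(d_{(1)}a)d_{(2)}.$$
Then $\iota*r_d=\varepsilon(d)1_x$ and $l_d*\iota=\varepsilon(d)1_y$. Computing $l_d*\iota*r_{d'}$ in two ways, we find
$\varepsilon(d')l_d=\varepsilon(d)r_{d'}$. This map therefore depends only on $u=\varepsilon(d)$ and
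$v=\varepsilon(d')$. We denote it by $\theta(u,v)$. Then $\theta$ is bilinear on $I\times I$, and
$$\theta(u,v)*\iota=uv1_y~~;~~\iota*\theta(u,v)=uv1_x.$$
Since $\varepsilon_{x,y}$ takes its values in $I$, we have well-defined linear maps
$$a\mapsto\theta\bigl(\varepsilon(a_{(1)}),\varepsilon(a_{(2)})\bigr)(a_{(3)})~~{\rm and}~~
a\mapsto\theta\bigl(\varepsilon(a_{(2)}),\varepsilon(a_{(3)})\bigr)(a_{(1)}).$$
The first is a left inverse of $\iota$, and the second is a right inverse. For the final statement, note that
a nonzero coalgebra has a nonzero counit.
\end{proof}

\begin{remark}
Let $k$ be a field. Theorem~\ref{th:diag}, applied to $\Mm_k^{\rm op}$, shows that a connected cocategory in the sense
of Bichon \cite{Bi} is a cogroupoid as soon as its diagonal bialgebras are Hopf algebras. Indeed, between
any two nonzero algebras there is a linear map preserving the unit.
\end{remark}

In \cite[Sec.~9]{BCV}, the antipode is shown to be bijective when all the $A_{x,y}$ are finitely generated
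projective modules. This question is also settled on the diagonal.

\begin{corollary}
Let $A$ be a Hopf $\Vv$-category. If all the $S_{x,x}$ are isomorphisms, then so are all the $S_{x,y}$.
\end{corollary}

\begin{proof}
By \cite[Sec.~2]{BFVV}, the coalgebras $A^{\rm op}_{x,y}=A_{y,x}$ form a semi-Hopf category over $\Vv$ with the
inverse braiding, and $A^{\rm op}$ has an antipode if and only if all the $S_{x,y}$ are isomorphisms. The one-object case
of this statement shows that every $A^{\rm op}_{x,x}$ is a Hopf algebra. The counits of $A^{\rm op}$ are those of $A$,
so Theorem~\ref{th:diag} applies to $A^{\rm op}$.
\end{proof}

\section{Hopf categories and Hopf modules}\label{se:3}
For a right $A$-module $U$, the objects $(U\bullet A)_{x,y}=U_{x,y}\ot A_{x,y}$ form a right $A$-module under
the diagonal action $(\psi\ot m)\circ(U\ot c\ot A)\circ(U\ot A\ot\Delta)$. A Hopf module is a right $A$-module $M$
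with right coactions $\rho:\ M_{x,y}\to M_{x,y}\ot A_{x,y}$ such that $\rho:\ M\to M\bullet A$ is $A$-linear, that is,
\begin{equation}\label{eq:hopf}
\rho\circ\psi=(\psi\ot m)\circ(M_{x,y}\ot c\ot A_{y,z})\circ(\rho\ot\Delta_{y,z}).
\end{equation}
Hopf modules form a category $\Vv(X)^A_A$. Let $\Dd(X)$ be the category of families $N=(N_x)_{x\in X}$ of objects
of $\Vv$. The functor $F:\ \Dd(X)\to\Vv(X)^A_A$ is given by $F(N)_{x,y}=N_x\ot A_{x,y}$, with action
$N_x\ot m$ and coaction $N_x\ot\Delta$. If $\Vv$ has equalizers, then $F$ has a right adjoint $G$, where $G(M)_x$ is the
object of coinvariants of $M_{x,x}$, see \cite[Proposition 9.1]{BCV}. The following lemma replaces this adjunction in general. We call a morphism $g$ with values in
$M_{x,x}$ coinvariant if $\rho\circ g=(M_{x,x}\ot\eta_x)\circ g$.

\begin{lemma}\label{le:adj}
Morphisms of Hopf modules $F(N)\to M$ correspond bijectively to families of coinvariant morphisms
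$g_x:\ N_x\to M_{x,x}$. The coinvariant morphisms from $N_x$ to a cofree comodule $V\ot A_{x,x}$ are the morphisms
$(V\ot\eta_x)\circ h$, for a unique $h:\ N_x\to V$. In particular, $F$ is fully faithful.
\end{lemma}

\begin{proof}
An $A$-linear morphism $\varphi:\ F(N)\to M$ has the form $\varphi_{x,y}=\psi\circ(g_x\ot A_{x,y})$ for unique
$g_x$, namely $g_x=\varphi_{x,x}\circ(N_x\ot\eta_x)$. If $\varphi$ is colinear, then $g_x$ is coinvariant, and the converse
follows from \eqref{eq:hopf}. If $g:\ N_x\to V\ot A_{x,x}$ is coinvariant, then applying
$V\ot\varepsilon\ot A_{x,x}$ to the defining equation gives $g=(V\ot\eta_x)\circ(V\ot\varepsilon)\circ g$.
The remaining assertions follow.
\end{proof}

\begin{theorem}\label{th:main}{\bf (Fundamental Theorem)}
Let $\Vv$ be any strict braided monoidal category, and let $A$ be a semi-Hopf $\Vv$-category with class of objects $X$.
The following are equivalent.
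\begin{enumerate}
\item $A$ is a Hopf $\Vv$-category;
\item every Hopf module is a retract of one of the form $F(N)$;
\item $\can^z_{x,y}$ is an isomorphism, for all $x,y,z\in X$;
\item $\can^y_{x,y}$ is an isomorphism, for all $x,y\in X$;
\item $\can^x_{x,x}$ is an isomorphism and $\can^y_{x,y}$ has a section in $\Vv$, for all $x,y\in X$;
\item $A_{x,x}$ is a Hopf algebra and $\varepsilon_{x,y}$ factors through $\varepsilon_{y,x}$, for all $x,y\in X$.
\end{enumerate}
If idempotents split in $\Vv$, then these conditions hold if and only if $F$ is an equivalence of categories.
\end{theorem}

\begin{proof}
$\ul{(1)\Rightarrow(2)}$. For a Hopf module $M$, let
$\gamma_{x,y}=M_{x,y}*S_{x,y}:\ M_{x,y}\to M_{x,x}$. Then
\begin{equation}\label{eq:g0}
\gamma_{x,y}*\iota_{x,y}=M_{x,y}.
\end{equation}
We claim that
\begin{eqnarray}
\rho\circ\gamma_{x,y}&=&(M_{x,x}\ot\eta_x)\circ\gamma_{x,y};\label{eq:g1}\\
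\gamma_{x,z}\circ\psi&=&\gamma_{x,y}\ot\varepsilon_{y,z}.\label{eq:g2}
\end{eqnarray}
Both sides of \eqref{eq:g1} take their values in the $A$-module $M\bullet A$. Since $\rho$ is $A$-linear, \eqref{eq:g0} gives
$(\rho\circ\gamma_{x,y})*\iota_{x,y}=\rho$. We also have
$$\bigl((M_{x,x}\ot\eta_x)\circ\gamma_{x,y}\bigr)*\iota_{x,y}
=\bigl((\gamma_{x,y}*\iota_{x,y})\ot A_{x,y}\bigr)\circ\rho=\rho.$$
Cancelling $\iota_{x,y}$, we obtain \eqref{eq:g1}.

Next, $W=M_{x,y}\ot A_{y,z}$ is a comodule over $C=A_{x,y}\ot A_{y,z}$, with coaction
$\rho_W=(M_{x,y}\ot c\ot A_{y,z})\circ(\rho\ot\Delta)$. The coalgebra morphism $m:\ C\to A_{x,z}$ is invertible
in $A^C$. By \eqref{eq:hopf} and \eqref{eq:g0},
\begin{eqnarray*}
(\gamma_{x,z}\circ\psi)*m&=&\psi\circ(\gamma_{x,z}\ot A_{x,z})\circ\rho\circ\psi=\psi;\\
(\gamma_{x,y}\ot\varepsilon_{y,z})*m&=&\psi\circ(\gamma_{x,y}\ot m)\circ(\rho\ot A_{y,z})
=\psi\circ\bigl((\gamma_{x,y}*\iota_{x,y})\ot A_{y,z}\bigr)=\psi.
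\end{eqnarray*}
Cancelling $m$, we obtain \eqref{eq:g2}. From \eqref{eq:g0} and \eqref{eq:g2}, it follows that
$$\gamma_{x,y}=\gamma_{x,y}\circ\psi\circ(\gamma_{x,y}\ot A_{x,y})\circ\rho=\gamma_{x,x}\circ\gamma_{x,y}.$$
Now put $N_x=M_{x,x}$, and define $j:\ M\to F(N)$ and $p:\ F(N)\to M$ by
$$j_{x,y}=(\gamma_{x,y}\ot A_{x,y})\circ\rho~~;~~p_{x,y}=\psi\circ(\gamma_{x,x}\ot A_{x,y}).$$
By \eqref{eq:g1} and Lemma~\ref{le:adj}, $p$ is a morphism of Hopf modules. The morphism $j$ is colinear, and it is
$A$-linear because
$$j_{x,z}\circ\psi=\bigl((\gamma_{x,z}\circ\psi)\ot m\bigr)\circ\rho_W
=(\gamma_{x,y}\ot m)\circ(\rho\ot A_{y,z}).$$
Finally, $p_{x,y}\circ j_{x,y}=(\gamma_{x,x}\circ\gamma_{x,y})*\iota_{x,y}=M_{x,y}$.

$\ul{(2)\Rightarrow(3)}$. Fix $z$. The objects $M^z_{x,y}=A_{z,y}\ot A_{x,y}$, with diagonal action and cofree coaction,
form a Hopf module. This is verified in the proof of \cite[Theorem 9.2]{BCV}, by a computation in which equalizers
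play no role. Put $N_x=A_{z,x}$. The morphism $\kappa:\ F(N)\to M^z$ corresponding to the coinvariant morphisms
$A_{z,x}\ot\eta_x$ has components $\can^z_{x,y}$.

For $N'\in\Dd(X)$, Lemma~\ref{le:adj} identifies both
$\Hom(F(N'),F(N))$ and $\Hom(F(N'),M^z)$ with $\Hom(N',N)$, and composition with $\kappa$ becomes the identity.
Hence $\Hom(M,\kappa)$ is bijective for $M=F(N')$, and therefore for every retract $M$ of $F(N')$. By (2) and the
Yoneda lemma, $\kappa$ is an isomorphism.

$\ul{(3)\Rightarrow(4)\Rightarrow(5)}$ are immediate.

$\ul{(5)\Rightarrow(6)}$. By Lemma~\ref{le:can}, $A_{x,x}$ is a Hopf algebra. Let $s$ be a section of
$\can^y_{x,y}$, and put $t=(A_{y,x}\ot\varepsilon)\circ s\circ(\eta_y\ot A_{x,y})$. Since
$(\varepsilon\ot\varepsilon)\circ\can^y_{x,y}=\varepsilon\ot\varepsilon$, we have
$\varepsilon_{y,x}\circ t=\varepsilon_{x,y}$.

$\ul{(6)\Rightarrow(1)}$ is Theorem~\ref{th:diag}.

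If idempotents split in $\Vv$, then they split in $\Dd(X)$. Since $F$ is fully faithful, a retract of $F(N)$ is then
isomorphic to some $F(N')$. So (2) says that $F$ is essentially surjective.
\end{proof}

\begin{remarks}
1) The essential new conditions are (4), (5) and (6). The idea of replacing equalizers by split idempotents is due to
Bespalov and Drabant \cite{BD} in the one-object case, and it is also used in \cite{BL}. The morphisms $\gamma_{x,y}$ and the Hopf
modules $M^z$ are taken from \cite{BCV}.

2) Retracts cannot be avoided in (2). Let $\Vv$ be the category of finitely generated free modules over a Dedekind domain
$k$, and let $I$ be an ideal of order two in the class group. For $H=k[\mathbb{Z}/2]$, the Hopf module
$I\ot H\cong I\oplus I$ lies in $\Vv$, but its module of coinvariants $I$ does not.
\end{remarks}

\section{Hopf categories and canonical morphisms}\label{se:4}
We call $A$ connected if every $\varepsilon_{x,y}$ has a section $k\to A_{x,y}$ in $\Vv$. For vector spaces, this means that all the
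$A_{x,y}$ are nonzero.

\begin{definition}
A class of triples $\Sigma\subset X\times X\times X$ is called sufficient if the following holds for every $\Vv$:
a semi-Hopf $\Vv$-category with class of objects $X$ is a Hopf category whenever $\can^z_{x,y}$ is an isomorphism for all
$(z,x,y)\in\Sigma$. We call $\Sigma$ sufficient in the connected case if this holds for connected semi-Hopf
$\Vv$-categories.
\end{definition}

\begin{theorem}\label{th:optimal}
\begin{enumerate}
\item $\Sigma$ is sufficient if and only if $(y,x,y)\in\Sigma$, for all $x,y\in X$.
\item $\Sigma$ is sufficient in the connected case if and only if, for every $z\in X$, it contains a triple $(z,x,y)$
with $z\in\{x,y\}$.
\end{enumerate}
The answers are the same if $\Vv$ is only allowed to be the category of sets, or of vector spaces over a given field.
\end{theorem}

\begin{proof}
We give the counterexamples in sets. Their linearizations are counterexamples in vector spaces.

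1) The condition is sufficient by Theorem~\ref{th:main}. To see that it is necessary, start from the discrete category on $X$.
If $x\neq y$, adjoin one arrow in $A_{x,y}$. If $x=y$, replace $A_{x,x}$ by the monoid $\{1,e\}$ with $e^2=e$.
In both cases, $\can^y_{x,y}$ is the only canonical map that is not bijective.

2) Suppose that the condition fails at $z$. Let $A_{z,z}=\{1,e\}$, and let all the other $A_{x,y}$ be singletons. A product with
values in $A_{z,z}$ is $e$, unless both factors are $1$. This is a connected category, and not a groupoid.
Unless $w=z\in\{x,y\}$, the map $\can^w_{x,y}$ is bijective, because $A_{w,x}$ and $A_{w,y}$ are singletons.

Conversely, suppose that $A$ is connected and that the condition holds. The counits factor through each other, so
by Theorem~\ref{th:diag} it suffices to show that $H=A_{z,z}$ is a Hopf algebra, for every $z$.

Assume first that $\can^z_{x,z}$ is an isomorphism, and put $D=A_{x,z}$. Both $\pi_1$ and $m=\pi_1*\pi_2$ are coalgebra
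morphisms $D\ot H\to D$. By Lemma~\ref{le:can}, the maps $-*\pi_1$ and $-*m$ from $\Vv(D\ot H,A_{z,x})$ to $\Vv(D\ot H,H)$
are bijective. Hence $-*\pi_2$ is bijective on the monoid $\Vv(D\ot H,H)$.

Assume next that $\can^z_{z,y}$ is an isomorphism, and put $D=A_{z,y}$. Now $\pi_2$ and $m=\pi_1*\pi_2$ are coalgebra
morphisms $H\ot D\to D$, and the same argument shows that $-*\pi_1$ is bijective on the monoid $\Vv(H\ot D,H)$.

In both cases, the projection $\pi=\iota_{z,z}\circ\pi$ onto $H$ is convolution invertible. Let $s$ be a section of
$\varepsilon_D$. Lemma~\ref{le:descent}, with $t=s\circ\varepsilon_H$, provides a one-sided inverse $g$ of $\iota_{z,z}$.
Then $g\circ\pi$ is the two-sided inverse of $\pi$. As $\pi$ is a split epimorphism in $\Vv$, it follows that $g$ is a two-sided
inverse of $\iota_{z,z}$.
\end{proof}

\begin{remark}
For $n$ objects, condition (5) of \cite[Theorem 9.2]{BCV} involves $2n^2-n$ canonical morphisms. The optimal number is
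$n^2$ in general, and $n$ in the connected case. The sufficiency in 2) is close in spirit to Schauenburg's theorem \cite{Sch} that a bialgebra
admitting a faithfully flat Hopf-Galois extension is a Hopf algebra.
\end{remark}

\section{Hopf modules over a field}\label{se:5}
From now on, $k$ is a field, $\Vv=\Mm_k$, and $X$ is a set. Hopf modules form an abelian category, in which kernels and
cokernels are computed componentwise. We call it semisimple if every object is a direct sum of simple objects.

The $x$-th row of a module $M$ is the family $(M_{x,z})_{z\in X}$. A module is called free if each of its rows is a
direct sum of modules of the form $(A_{y,z})_{z\in X}$. Let $J$ be the module with $J_{x,y}=k$, on which $A$ acts
through the counits. Let $P^x$ be the Hopf module whose $x$-th row is $(A_{x,z})_{z\in X}$ and whose other rows are zero.
The $F(N)$ are precisely the direct sums of copies of the $P^x$, and $\End(P^x)=k$ by Lemma~\ref{le:adj}.

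A ring is stably finite if every surjective endomorphism of a finitely generated free right module is
bijective. Commutative rings and right noetherian rings are examples.

\begin{theorem}\label{th:field}
For a $k$-linear semi-Hopf category $A$, the following are equivalent.
\begin{enumerate}
\item $A$ is a Hopf category;
\item $G(M)\neq0$, for every nonzero Hopf module $M$;
\item every Hopf module is free as an $A$-module;
\item every nonzero Hopf module has a nonzero $A$-linear morphism to $J$.
\end{enumerate}
If all the $A_{x,x}$ are stably finite, then these conditions are also equivalent to
\begin{enumerate}
\item[(5)] the category of Hopf modules is semisimple;
\item[(6)] $P^x$ is a simple Hopf module, for all $x\in X$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{th:main}, (1) implies (2), (3) and (5). The counits show that (3) implies (4), and (5) implies (6) because
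$\End(P^x)=k$.

$\ul{(2)\Rightarrow(1)}$. Let $K$ and $Q$ be the kernel and cokernel of the counit $FG(M)\to M$ of the adjunction.
The functor $G$ is left exact, and it inverts this counit because $F$ is fully faithful. Hence $G(K)=0$, and $K=0$.
The cofree comodule $G(M)_x\ot A_{x,x}$ is injective, so that
$M_{x,x}\cong(G(M)_x\ot A_{x,x})\oplus Q_{x,x}$ as comodules. All the coinvariants of $M_{x,x}$ lie in the first summand.
Hence $G(Q)=0$, and $Q=0$. Now apply Theorem~\ref{th:main}.

For the two remaining implications, take a subcoalgebra $C$ of $A_{x,y}$. Consider the Hopf modules $E$ and $E'$,
concentrated in the $x$-th row, with $E_{x,z}=C\ot A_{y,z}$ and $E'_{x,z}=C\ot A_{x,z}$. In both, $A$ acts on the second
factor. The coaction of $E$ is $a\ot b\mapsto a_{(1)}\ot b_{(1)}\ot a_{(2)}b_{(2)}$, and $E'$ is a direct sum of copies of $P^x$.
The formula
$$\varphi(a\ot b)=a_{(1)}\ot a_{(2)}b$$
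defines a morphism of Hopf modules $\varphi:\ E\to E'$. The $A$-linear morphisms from $E$ or from $E'$ to $J$ are the maps
$\lambda\ot\varepsilon$ with $\lambda\in C^*$, and $(\lambda\ot\varepsilon)\circ\varphi=\lambda\ot\varepsilon$. Thus
\begin{equation}\label{eq:J}
\Hom_A(\varphi,J)\mbox{ is bijective, and }\Hom_A(\Coker\varphi,J)=0.
\end{equation}
Take $C=A_{x,y}\neq0$. If $\varphi_{x,x}:\ C\ot A_{y,x}\to C\ot A_{x,x}$ is surjective, then $A_{y,x}\neq0$.
If $y=x$ and $\varphi_{x,x}$ is bijective, then $A_{x,x}$ is a Hopf algebra, by Lemma~\ref{le:can} applied to
$A_{x,x}^{\rm opcop}$. In view of Theorem~\ref{th:ring}, it therefore suffices to prove that $\varphi$ is always surjective, and that
$\varphi_{x,x}$ is bijective when $y=x$ and $C=A_{x,x}$.

$\ul{(4)\Rightarrow(1)}$. By \eqref{eq:J} and (4), $\varphi$ is surjective. Since $E'$ is free, $E\cong E'\oplus\Ker\varphi$ as
$A$-modules. Then \eqref{eq:J} gives $\Hom_A(\Ker\varphi,J)=0$, so $\varphi$ is bijective.

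$\ul{(6)\Rightarrow(1)}$. As a quotient of $E'$, $\Coker\varphi$ is a direct sum of copies of the simple object $P^x$.
By \eqref{eq:J}, it is zero. If $y=x$ and $C$ is finite dimensional, then $\varphi_{x,x}$ is a surjective endomorphism of the
finitely generated free module $C\ot A_{x,x}$, hence it is bijective. As $A_{x,x}$ is the directed union of its finite dimensional
subcoalgebras, $\varphi_{x,x}$ is also bijective for $C=A_{x,x}$.
\end{proof}

\begin{corollary}\label{co:finite}
Let $X$ be finite. If there exists any equivalence of categories between $\Vv(X)^A_A$ and $\Dd(X)$, then $A$ is a Hopf category.
\end{corollary}

\begin{proof}
The category of Hopf modules is semisimple, with $|X|$ isomorphism classes of simple objects. The $P^x$ are simple and pairwise
nonisomorphic, so they represent all these classes. Hence $F$ is essentially surjective.
\end{proof}

\begin{remarks}
1) For commutative or cocommutative bialgebras, the characterization (6) is due to Radford \cite{R}. Finiteness conditions
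are used in \cite{GNT} to make one-sided antipodes two-sided. For bialgebras, conditions (2) and (4) may be compared with
\cite[Sec.~1]{S}, where $F$ is shown to be an equivalence if one of its adjoints is separable.

2) By (2), it is enough that $G$ is faithful. This does not extend to all $\Vv$ with equalizers.
The monoid $(\mathbb{Z},+,\le)$ in the category of ordered sets has a faithful coinvariants functor, but its inversion is not monotone.
\end{remarks}

\section{Hopf modules and species}\label{se:6}
The purpose of this section is to show that the finiteness assumptions in Theorem~\ref{th:field} and Corollary~\ref{co:finite}
cannot be dropped.

\begin{theorem}\label{th:example}
Let $k$ be a field of characteristic zero. There exists a $k$-bialgebra $B$ whose category $\Mm^B_B$ of Hopf modules is equivalent to
the product of countably infinitely many copies of $\Mm_k$. In particular, $\Mm_B^B$ is semisimple, and $B$ is not a Hopf algebra.
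\end{theorem}

We will define $B$ through its category of modules. The starting point is the one-sided Hopf algebra of Green, Nichols and
Taft \cite{GNT}, which is generated by the entries of a sequence of matrices, the first of which is invertible on one side only. We record the defect of
invertibility as the derivative of a species. The Leibniz rule then provides the tensor product, and a second antipode-like
structure appears at the level of species. The last step follows the proof of the fundamental theorem for Hopf monads \cite{BLV}.

\subsection*{Species with operators}
We refer to \cite{AM} for Joyal's theory of species. A species $N$ is a functor $I\mapsto N[I]$ from finite sets and bijections
to $\Mm_k$. The category $\Sp$ of species is equivalent to the product over $d\ge0$ of the categories of $kS_d$-modules. In
characteristic zero it is therefore equivalent to a product of copies of $\Mm_k$, indexed by all partitions.
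It is monoidal, with
$$(N\ot K)[I]=\bigoplus_{I=I_1\sqcup I_2}N[I_1]\ot K[I_2],$$
and with unit object $\one$ equal to $k$ at the empty set and zero elsewhere. Put $\partial^IN=N[-\sqcup I]$ and
$\partial=\partial^{\{*\}}$. We have the Leibniz rule
$$\partial(N\ot K)=(\partial N\ot K)\oplus(N\ot\partial K).$$
The species $[N,N']$ is defined by $[N,N'][I]=\Sp(N,\partial^IN')$. Morphisms $\varphi:\ N\ot K\to N'$ correspond bijectively to
morphisms $f:\ K\to[N,N']$, by the rule $f(v)=\varphi(-\ot v)$. Moreover, $\partial[N,N']=[N,\partial N']$.

We write endomorphisms of $N^2=N\oplus N$ as $2\times2$ matrices over $\End(N)$, and denote the transposed matrix of $\Phi$
by $\Phi^t$. If the entries of $\Phi$ commute with those of $\Psi$, then $(\Phi\Psi)^t=\Psi^t\Phi^t$. A morphism of species acts diagonally on direct sums of copies.

\begin{definition}
An object of the category $\Rr$ is a species $N$, with morphisms $T_r:\ N^2\to N^2$ for $r\ge0$ and $\tau:\ \partial N\to N^2$, such that
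\begin{enumerate}
\item[(R1)] $T_r$ is invertible with inverse $T_{r+1}^t$, for all $r\ge1$;
\item[(R2)] $(T_0\ \ \tau):\ N^2\oplus\partial N\to N^2$ is invertible, and its inverse has the form
$\binom{T_1^t}{Y}$, for some $Y=(y_1\ \ y_2):\ N^2\to\partial N$.
\end{enumerate}
A morphism in $\Rr$ is a morphism of species $f$ with $fT_r=T_rf$ and $f\tau=\tau\,\partial f$. We write
$\Omega:\ \Rr\to\Sp$ for the forgetful functor.
\end{definition}

\begin{lemma}\label{le:monoidal}
The monoidal structure of $\Sp$ lifts to $\Rr$.
\end{lemma}

\begin{proof}
For $N,K\in\Rr$, we use superscripts $N$ and $K$ for the operators on $N\ot K$ induced by the two factors.
The entries of $T^N_r$ commute with those of $T^K_s$. Using the Leibniz rule, define
$$T_r=T_r^KT_r^N~~;~~\tau=(T_0^K\tau^N\ \ \tau^K).$$
For $r\ge1$, we have $T_{r+1}^t=(T^N_{r+1})^t(T^K_{r+1})^t=T_r^{-1}$. Furthermore,
$$(T_0\ \ \tau)=(T_0^K\ \ \tau^K)\circ\bigl((T_0^N\ \ \tau^N)\oplus(N\ot\partial K)\bigr)$$
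is invertible, and the first component of its inverse is $(T_1^N)^t(T_1^K)^t=T_1^t$. So $N\ot K\in\Rr$, and this construction is functorial.
On a triple product $N\ot K\ot K'$, both bracketings give
$$T_r=T_r^{K'}T_r^KT_r^N~~;~~\tau=(T_0^{K'}T_0^K\tau^N\ \ \ T_0^{K'}\tau^K\ \ \ \tau^{K'}).$$
The unit object is $\one$, with all $T_r$ equal to the identity and $\tau=0$. Note that $\partial\one=0$.
\end{proof}

\begin{lemma}\label{le:hom}
For $N,N'\in\Rr$, the species $Q=[N,N']$ can be made into an object of $\Rr$ in such a way that, for every $K\in\Rr$, a morphism of species
$\varphi:\ N\ot K\to N'$ lies in $\Rr$ if and only if the corresponding $f:\ K\to Q$ lies in $\Rr$.
\end{lemma}

\begin{proof}
Let $T'_r$ and $\tau'$ be the operators of $N'$. By postcomposition they induce morphisms $T_r':\ Q^2\to Q^2$ and
$\tau':\ \partial Q\to Q^2$, which satisfy (R1) and (R2).

For a matrix $\Phi$ over $\End(N)$, define a matrix $\Phi^\circ$ over $\End(Q)$ by $\Phi^\circ_{ij}(q)=q\circ\Phi_{ji}$. Then
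$(\Phi\Psi)^\circ=\Psi^\circ\Phi^\circ$ and $(\Phi^t)^\circ=(\Phi^\circ)^t$. Put $U_r=(T^N_{r+1})^\circ$. By (R1),
\begin{equation}\label{eq:U}
U_r^{-1}=U_{r+1}^t\quad\mbox{for all }r\ge0,
\end{equation}
including $r=0$. The entries of $U_r$ commute with those of $T'_s$. Define $Z=(Z_1\ \ Z_2):\ Q^2\to\partial Q$ by
$Z_j(q)=\partial q\circ y^N_j$, where we identify $\partial\partial^IN'$ with $\partial^I\partial N'$. Now put
$$T_0^Q=T_0'U_0+\tau'Z~~;~~T_r^Q=T_r'U_r\ \ (r\ge1)~~;~~\tau^Q=\tau'.$$
For $r\ge1$, \eqref{eq:U} gives $(T_r^Q)^{-1}=U_{r+1}^t(T'_{r+1})^t=(T^Q_{r+1})^t$. Also,
$$(T_0^Q\ \ \tau^Q)=(T_0'\ \ \tau')\begin{pmatrix}U_0&0\\ Z&1\end{pmatrix}$$
is invertible, and the first component of its inverse is $U_0^{-1}(T_1')^t=U_1^t(T_1')^t=(T_1^Q)^t$. Hence $Q\in\Rr$.

Let $\partial_1\varphi$ and $\partial_2\varphi$ be the restrictions of $\partial\varphi$ to $\partial N\ot K$ and
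$N\ot\partial K$. By definition, $\varphi$ lies in $\Rr$ if and only if
\begin{eqnarray*}
\varphi T_r^KT_r^N&=&T_r'\varphi\quad(r\ge1);\\
\varphi T_0^K(T_0^N\ \ \tau^N)&=&(T_0'\varphi\ \ \ \tau'\partial_1\varphi);\\
\varphi\tau^K&=&\tau'\partial_2\varphi.
\end{eqnarray*}
By (R1) and (R2) for $N$, the first two equations are equivalent to
\begin{eqnarray*}
\varphi T_r^K&=&T_r'\varphi(T_{r+1}^N)^t\quad(r\ge1);\\
\varphi T_0^K&=&T_0'\varphi(T_1^N)^t+\tau'(\partial_1\varphi)Y^N.
\end{eqnarray*}
For $v\in K[I]$, we have $\varphi(-\ot v)=f(v)$ and $\partial_1\varphi(-\ot v)=\partial(f(v))$. So these two equations say that
$fT_r^K=T_r^Qf$ for all $r\ge0$. The third equation says that $f\tau^K=\tau^Q\partial f$.
\end{proof}

\begin{lemma}\label{le:nonzero}
There exists $N\in\Rr$ with $N[\{1\}]\neq0$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the algebra generated by the entries $t^r_{ij}$ of $2\times2$ matrices $T_r$, $r\ge0$, with relations
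$$T_{r+1}^tT_r=1\ \ (r\ge0)~~;~~T_rT_{r+1}^t=1\ \ (r\ge1).$$
This is the one-sided Hopf algebra of \cite{GNT}, see also \cite[Sec.~2]{S}, and it is known that $T_0T_1^t\neq1$ in $\Lambda$.
We include a verification by the diamond lemma \cite{Be}.

Choose $a_r\in\{1,2\}$ with $a_{r+1}\neq a_r$ for all $r$.
Well-order the generators so that $t^r_{ij}$ increases when $i$ is changed to $a_{r-1}$ (if $r\geq 1$) and when $j$ is changed to $a_r$.
Order words by length, and then lexicographically. With $a=a_r$, the leading words of the relations are
$t^{r+1}_{ai}t^r_{aj}$ for $r\ge0$, and $t^r_{ia}t^{r+1}_{ja}$ for $r\ge1$. Since $a_{r+1}\ne a_r$, the only ambiguities are
$t^{r+1}_{ai}t^r_{aa}t^{r+1}_{ja}$ and $t^r_{ia}t^{r+1}_{aa}t^r_{aj}$, with $r\ge1$. They are resolvable relative to the order, by the
identity $(\Phi\Psi-1)\Phi=\Phi(\Psi\Phi-1)$ for $\{\Phi,\Psi\}=\{T_r,T_{r+1}^t\}$. The words $t^0_{ih}t^1_{jh}$ are
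irreducible, so $T_0T_1^t\neq1$.

Let $N[\emptyset]=\Lambda$, with the $T_r$ acting by left multiplication. On singletons, let $N$ be the kernel of
$T_1^t:\ \Lambda^2\to\Lambda^2$, with the $T_r$ acting as identity matrices. On larger sets, let $N$ be zero.
Let $\tau$ be the inclusion of this kernel in $\Lambda^2$. Since $T_1^tT_0=1$, we have
$\Lambda^2=T_0\Lambda^2\oplus\Ker T_1^t$, and (R1) and (R2) hold. The kernel is nonzero because $T_0T_1^t\neq1$.
\end{proof}

\subsection*{The bialgebra and its Hopf modules}
\begin{proof}[Proof of Theorem~\ref{th:example}]
{\bf Part 1.} The bialgebra $B$.

An object of $\Rr$ is given by the spaces $N[\{1,\ldots,d\}]$, $d\ge0$, together with the permutation operators and the
components of $T_r$, $\tau$ and $Y$. These are subject to linear relations between their composites. Morphisms in $\Rr$
automatically commute with $Y$. Thus $\Rr$ is equivalent to the category of linear functors from a small $k$-linear category to
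$\Mm_k$, and $\Omega$ is a restriction functor. In particular, $\Rr$ is a cocomplete abelian category, and $\Omega$ has a left adjoint $L$.

The functor $\omega(N)=N[\emptyset]$ on $\Rr$ is represented by $P=L(\one)$. Let $e\in\omega(P)$ be the universal element.
The functor $\omega$ is exact and preserves direct sums. By (R2), $\tau$ embeds $N[I\sqcup\{*\}]$ in $N[I]^2$, so
$\omega(N)=0$ implies $N=0$. Hence $P$ is a small projective generator, and $\omega$ is an equivalence from $\Rr$ to the category
$\Mm_B$ of right modules over $B=\End(P)\cong\omega(P)$.

We have $\omega(N\ot K)=\omega(N)\ot\omega(K)$ and $\omega(\one)=k$. The formulas $\Delta(e)=e\ot e$ and $\varepsilon(e)=1$ make
$P$ a coalgebra in $\Rr$, and therefore make $B$ a $k$-coalgebra. For $v\in\omega(N)$, let $\hat v:\ P\to N$ be the morphism
sending $e$ to $v$, so that $vb=\hat v(b)$ for $b\in B$. From $\widehat{v\ot w}=(\hat v\ot\hat w)\circ\Delta$, we obtain
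$(v\ot w)b=vb_{(1)}\ot wb_{(2)}$. Likewise, $B$ acts on $\omega(\one)$ through $\varepsilon$. It follows that $B$ is a bialgebra and that
$\omega:\ \Rr\to\Mm_B$ is a monoidal equivalence. Hopf modules are the right $B$-comodules in $\Mm_B$. So
$\Mm_B^B$ is equivalent to the category of coalgebras over the comonad $-\ot P$ on $\Rr$.

{\bf Part 2.} The comonads $L\Omega$ and $-\ot P$ are isomorphic.

For $N\in\Rr$, let $h_N:\ L\Omega N\to N\ot P$ correspond by adjunction to the morphism of species $v\mapsto v\ot e$.
By Lemma~\ref{le:hom}, we have bijections
$$\Rr(N\ot P,N')\cong\Rr(P,[N,N'])\cong[N,N'][\emptyset]=\Sp(\Omega N,\Omega N').$$
Their composite is $\varphi\mapsto\varphi(-\ot e)$, which is composition with $h_N$. Hence $h_N$ is an isomorphism, and it is natural in $N$.
The counit of $L\Omega$ and $(N\ot\varepsilon)\circ h_N$ both correspond to the identity of $\Omega N$. The two morphisms
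$L\Omega N\to N\ot P\ot P$ obtained from $h$ and the two comultiplications both correspond to $v\mapsto v\ot e\ot e$.
Thus $h$ is an isomorphism of comonads.

{\bf Part 3.} $L$ is comonadic.

All short exact sequences in $\Sp$ split, so the additive functor $L$ is exact. Let $K$ be a species with
$K[\{1,\ldots,d\}]\neq0$, and take $N$ as in Lemma~\ref{le:nonzero}. The decompositions of $\{1,\ldots,d\}$ into singletons give a
nonzero free $kS_d$-submodule of $N^{\ot d}[\{1,\ldots,d\}]$. Therefore
$$\Rr(L(K),N^{\ot d})\cong\Sp(K,\Omega(N^{\ot d}))\neq0,$$
and $L(K)\neq0$. So $L$ preserves equalizers and reflects isomorphisms. By the dual of Beck's theorem \cite[VI.7]{ML}, $\Sp$ is
equivalent to the category of $L\Omega$-coalgebras.

Combining the three parts, we conclude that $\Mm_B^B\simeq\Sp$. This category has infinitely many nonisomorphic simple objects,
whereas the category of Hopf modules over a Hopf algebra has only one.
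\end{proof}

\begin{corollary}
Let $k$ be a field of characteristic zero, and let $X$ be a set. The following are equivalent.
\begin{enumerate}
\item every $k$-linear semi-Hopf category $A$ with set of objects $X$, such that the categories $\Vv(X)^A_A$ and $\Dd(X)$ are equivalent,
is a Hopf category;
\item $X$ is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
$\ul{(2)\Rightarrow(1)}$ is Corollary~\ref{co:finite}. If $X$ is infinite, let $A_{x,x}=B$, and let $A_{x,y}=0$ for $x\neq y$.
Then $A$ is not a Hopf category. Its category of Hopf modules is a product of copies of $\Mm_k$ indexed by $X\times\mathbb{N}$,
and this set is in bijection with $X$.
\end{proof}

\begin{remark}
Every Hopf module $M$ over $B$ is projective as a module, because the action $M\ot B\to M$ is an epimorphism of Hopf modules
(for the tensor product coaction), and therefore splits. So freeness cannot be replaced by projectivity in Theorem~\ref{th:field}, even when the regular Hopf module is simple.
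Furthermore, $G$ is the projection of $\Mm_B^B$ onto one of its factors $\Mm_k$, so $G$ is full. Of the two halves of the condition
that $G$ is fully faithful, faithfulness is thus sufficient over a field, and fullness is not.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AM} M. Aguiar, S. Mahajan, {\em Monoidal functors, species and Hopf algebras}, CRM Monogr. Ser. {\bf 29}, Amer. Math. Soc., Providence, 2010.

\bibitem{BCV} E. Batista, S. Caenepeel, J. Vercruysse, Hopf categories, {\em Algebr. Represent. Theory} {\bf 19} (2016), 1173--1216.
Numbers refer to the 2015 preprint, arXiv:1503.05447.

\bibitem{Be} G.M. Bergman, The diamond lemma for ring theory, {\em Adv. Math.} {\bf 29} (1978), 178--218.

\bibitem{BD} Yu. Bespalov, B. Drabant, Hopf (bi-)modules and crossed modules in braided monoidal categories,
{\em J. Pure Appl. Algebra} {\bf 123} (1998), 105--129.

\bibitem{Bi} J. Bichon, Hopf-Galois objects and cogroupoids, {\em Rev. Un. Mat. Argentina} {\bf 55} (2014), 11--69.

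\bibitem{BL} G. B\"ohm, S. Lack, Hopf comonads on naturally Frobenius map-monoidales, {\em J. Pure Appl. Algebra} {\bf 220} (2016), 2177--2213.

\bibitem{BLV} A. Brugui\`eres, S. Lack, A. Virelizier, Hopf monads on monoidal categories, {\em Adv. Math.} {\bf 227} (2011), 745--800.

\bibitem{BFVV} M. Buckley, T. Fieremans, C. Vasilakopoulou, J. Vercruysse, A Larson-Sweedler theorem for Hopf $\Vv$-categories,
{\em Adv. Math.} {\bf 376} (2021), 107456.

\bibitem{CF} S. Caenepeel, T. Fieremans, Descent and Galois theory for Hopf categories, arXiv:1702.01337.

\bibitem{GNT} J.A. Green, W.D. Nichols, E.J. Taft, Left Hopf algebras, {\em J. Algebra} {\bf 65} (1980), 399--411.

\bibitem{LS} R.G. Larson, M.E. Sweedler, An associative orthogonal bilinear form for Hopf algebras, {\em Amer. J. Math.} {\bf 91} (1969), 75--94.

\bibitem{ML} S. Mac Lane, {\em Categories for the working mathematician}, second edition, Springer, New York, 1998.

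\bibitem{R} D.E. Radford, On bialgebras which are simple Hopf modules, {\em Proc. Amer. Math. Soc.} {\bf 80} (1980), 563--568.

\bibitem{S} P. Saracco, Hopf modules, Frobenius functors and (one-sided) Hopf algebras, {\em J. Pure Appl. Algebra} {\bf 225} (2021), 106537.

\bibitem{Sch} P. Schauenburg, A bialgebra that admits a Hopf-Galois extension is a Hopf algebra,
{\em Proc. Amer. Math. Soc.} {\bf 125} (1997), 83--85.
\end{thebibliography}
\end{document}
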